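\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=22mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{The probability that two random bases are serially exchangeable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A symmetric exchange between two bases of a matroid swaps an element of one with an element of the other so that both remain bases. A conjecture going back to Gabow (1976) asserts that two disjoint bases of size $n$ can be completely interchanged by $n$ symmetric exchanges. Kotlar and Ziv conjectured, more generally, that any subset of one basis can be exchanged one element at a time. For random bases of $\F_q^n$, McGuinness proved the latter statement for a random subset of size at most $\ln n$, provided that $q>2$.

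We settle the random case of both conjectures. Over every finite field, they hold for all but an $e^{-\Omega(n)}$ proportion of the pairs of bases. With the same exceptional proportion, any partition of the $2n$ vectors into two bases can be turned into any other by at most $n$ symmetric exchanges, which is the bound proposed by Hamidoune. The proof is based on a bootstrapping method that Janzer and Yip introduced for even-degenerate graphs.
\end{abstract}

\section{Introduction}

Let $B_1$ and $B_2$ be disjoint bases of a matroid of rank $n$, and let $E=B_1\cup B_2$. For $n$-element sets $S,T\subseteq E$, write $\rho(S,T)=|S\setminus T|$.

\begin{df}[Exchange graph]
A set $Z\subseteq E$ is a \emph{split} if both $Z$ and $E\setminus Z$ are bases. An \emph{exchange} at a split $Z$ is a pair $(x,y)$ with $x\in Z$ and $y\in E\setminus Z$ such that $(Z\setminus\{x\})\cup\{y\}$ is again a split. The \emph{exchange graph} has the splits as its vertices, two of them being adjacent if they differ by an exchange. A path from $S$ to $T$ in this graph is \emph{direct} if its length is $\rho(S,T)$, that is, if no element moves twice.
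\end{df}

By a theorem of Greene \cite{greene}, for every $X\subseteq B_1$ there is some $Y\subseteq B_2$ such that $(B_1\setminus X)\cup Y$ is a split. Gabow \cite{gabow} studied whether such multiple exchanges can be broken into single ones. His work led to the following conjecture, which was stated explicitly by Wiedemann \cite{wiedemann} and by Cordovil and Moreira \cite{cm}.

\begin{conj}[Gabow \cite{gabow}]\label{conj:gabow}
There is a direct path from $B_1$ to $B_2$.
\end{conj}

Equivalently, $E$ can be arranged around a circle, with $B_1$ and $B_2$ forming intervals, so that any $n$ consecutive elements form a basis. This is known for graphic matroids \cite{cm,frs,kum,wiedemann}, and more generally for regular matroids \cite{bms}. It is also known for sparse paving matroids \cite{bonin}, for split matroids \cite{bs}, and in rank at most five \cite{kotlar,kz}.

Two strengthenings have been considered. The first asks for a serial version of Greene's theorem. Call $X\subseteq B_1$ \emph{serially exchangeable} if there is a direct path from $B_1$ to a split of the form $(B_1\setminus X)\cup Y$ with $Y\subseteq B_2$.

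\begin{conj}[Kotlar and Ziv \cite{kz}]\label{conj:kz}
Every $X\subseteq B_1$ is serially exchangeable.
\end{conj}

Kotlar and Ziv proved this for $|X|\leq 2$, and the case $X=B_1$ is Conjecture \ref{conj:gabow}.

The second strengthening concerns all splits at once. For two bases, White's exchange conjecture \cite{white} amounts to the connectedness of the exchange graph (see also \cite{frs}), and Hamidoune (see \cite{cm}) proposed that its diameter is $n$. The diameter cannot be smaller, since $\rho(B_1,B_2)=n$. A counterexample to White's conjecture has recently been announced by Larson \cite{larson}; nothing below depends on it.

It is natural to ask what happens for typical bases. Sauermann \cite{sauermann} showed that Rota's basis conjecture holds with probability $1-o(1)$ for random bases of $\F_q^n$. McGuinness \cite{mcguinness} then studied serial exchanges in the same model. Here and below, $B_1$ and $B_2$ are \emph{random bases} if they are independent, uniformly random bases of $\F_q^n$. Their elements are labelled, so they are disjoint even if some vector occurs in both.

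\begin{thm}[McGuinness \cite{mcguinness}]
Let $q>2$, let $B_1,B_2$ be random bases of $\F_q^n$, and let $X$ be a random subset of $B_1$ of size $k\leq \ln n$. Then $X$ is serially exchangeable with probability $1-o(1)$.
\end{thm}

As far as we know, this is the strongest previous result on the random case. It covers neither the binary field nor the large sets needed for Gabow's conjecture, and so it leaves the following question open.

\begin{ques}\label{ques:main}
Do Conjectures \ref{conj:gabow} and \ref{conj:kz} hold for almost all pairs of bases of $\F_q^n$?
\end{ques}

We answer this question affirmatively for every $q$. Our first result gives Hamidoune's bound, and hence Conjecture \ref{conj:gabow} for every split and its complement simultaneously. In both of the following theorems, the implied constant is absolute.

\begin{thm}\label{thm:diameter}
If $q$ is a prime power and $B_1,B_2$ are random bases of $\F_q^n$, then
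$$\PP(\text{the exchange graph is connected and has diameter }n)\geq 1-e^{-\Omega(n)}.$$
\end{thm}

\begin{thm}\label{thm:serial}
If $q$ is a prime power and $B_1,B_2$ are random bases of $\F_q^n$, then
$$\PP(\text{every $X\subseteq B_1$ is serially exchangeable})\geq 1-e^{-\Omega(n)}.$$
\end{thm}

These theorems do not decide the conjectures for all pairs of bases. However, their error terms can be improved beyond exponential only if there are no exceptions at all.

\begin{prop}\label{prop:tight}
Fix $q$. In each of Theorems \ref{thm:diameter} and \ref{thm:serial}, the failure probability is either zero for every $n$, or $e^{-\Theta(n)}$.
\end{prop}

Both theorems will be derived from a result about matrices.

\begin{df}[Peelable pairs]
A pair $(P,Q)$ of invertible $d\times d$ matrices is \emph{peelable} if we can repeatedly delete one row and one column, the same in both matrices, so that both matrices stay invertible until nothing is left.
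\end{df}

\begin{thm}\label{thm:peel}
There is an absolute constant $\beta\in(0,1)$ such that, for all $q$ and $d$, if $P$ and $Q$ are independent, uniformly random elements of $\GL_d(\F_q)$, then
$$\PP((P,Q)\text{ is not peelable})\leq e^{-\beta d}.$$
\end{thm}

Our proof of Theorem \ref{thm:peel} follows the method of Janzer and Yip \cite{jy}. They showed that, with probability $1-e^{-\Omega(n)}$, the random graph $G(n,1/2)$ can be reduced to at most two vertices by repeatedly deleting a vertex of even degree. In their problem, as in ours, a legal deletion leaves a uniformly random object behind, but greedy deletion has a constant chance of getting stuck near the end. They first obtain a failure probability of $o(1)$ by a resampling argument which compares two possible first moves. They then reduce the object to either of its two halves, so that doubling the size nearly squares the failure probability. We adapt both steps, as well as their way of solving the resulting recursion.

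Further ideas are needed to pass from Theorem \ref{thm:peel} to our main results. The two matrices associated with a pair of bases determine each other, so they are far from independent. Moreover, $\beta$ is much too small for a union bound over all splits or all sets $X$.

\textbf{Organization of the paper.} Section \ref{sec:peel} contains the proof of Theorem \ref{thm:peel}. We turn to exchange graphs in Section \ref{sec:exchange}. After some preparation in Subsections \ref{sec:prelim} and \ref{sec:blocked}, we prove Theorem \ref{thm:diameter} in Subsection \ref{sec:diameter}, and Theorem \ref{thm:serial} and Proposition \ref{prop:tight} in Subsection \ref{sec:serial}.

\textbf{Notation.} We write $[m]=\{1,\dots,m\}$ and $\GL_d=\GL_d(\F_q)$. The submatrix of $P$ with row set $I$ and column set $J$ is $P[I,J]$. All asymptotic notation is uniform in $q$. We set $\theta=3/4$. We often use the fact that a uniformly random square matrix over $\F_q$ is invertible with probability at least $\prod_{i\geq1}(1-2^{-i})>1/4$.

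\section{Peelable pairs}\label{sec:peel}

A \emph{random pair of order $d$} is a uniformly random element of $\GL_d\times\GL_d$. Let $c_d$ be the probability that it is not peelable. Note that $c_1=0$.

\subsection{Preliminaries}

Suppose that we have decided which row to delete next. Call a column \emph{free} if deleting it together with that row leaves both matrices invertible.

\begin{lem}\label{lem:forget}
Fix a row in a random pair of order $d\geq2$.
\begin{enumerate}
\item[(a)] The probability that none of $m$ given columns is free is at most $\theta^m$. The probability that two given columns are both free is at least $1/16$.
\item[(b)] Conditional on the set of free columns, deleting the row and any given free column leaves a random pair of order $d-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let the pair be $(P,Q)$. Deleting the row from $P$ gives a uniformly random $(d-1)\times d$ matrix of rank $d-1$. Its kernel is spanned by a uniformly random non-zero vector $u$, and deleting column $j$ leaves an invertible matrix exactly when $u_j\neq0$. In that case, deleting column $j$ is a bijection from the matrices with this kernel to $\GL_{d-1}$. The same holds independently for $Q$, with a vector $u'$. This proves (b).

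Column $j$ is free if and only if $u_ju'_j\neq0$. If $u$ and $u'$ were uniform on all of $\F_q^d$, these events would be independent, each with probability $(1-1/q)^2\geq1/4$. Conditioning on $u,u'\neq0$ can only increase the probability of an event which implies that some column is free. This proves (a).
\end{proof}

By deleting the first free column, when there is one, we obtain $1-c_d\geq(1-\theta^d)(1-c_{d-1})$. It follows that
\begin{equation}\label{eq:basic}
c_d\leq c_{d-1}+\theta^d\qquad\text{and}\qquad 1-c_d\geq\eta,\qquad\text{where }\eta=\prod_{i\geq1}(1-\theta^i)>0.
\end{equation}

\subsection{The \texorpdfstring{$o(1)$}{o(1)} bound}

If two columns are free, then we have two chances to peel the pair. The two smaller pairs differ in only one column, so we need to show that one column has a noticeable effect.

\begin{df}\label{def:b}
Take a random pair of order $d$. Form a second pair by independently resampling the last column of each matrix, uniformly subject to invertibility. Let $b_d$ be the probability that neither pair is peelable.
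\end{df}

\begin{lem}\label{lem:hybrid}
For every $d\geq1$, we have $c_d-b_d\geq c_d(1-c_d)/(20d)$.
\end{lem}

\begin{proof}
Let $\Gamma=\GL_d\times\GL_d$, let $M$ be uniform on $\Gamma$, and let $\mathcal N\subseteq\Gamma$ be the set of pairs which are not peelable. Let $H_j$ be the subgroup of pairs in which both matrices agree with the identity outside column $j$. Right multiplication by an independent uniform element $h\in H_j$ resamples column $j$. Peelability does not depend on the order of the columns, so
$$\PP(M\in\mathcal N,\ Mh\notin\mathcal N)=c_d-b_d.$$
For fixed $g\in H_j$, the pairs $(M,Mh)$ and $(Mh,Mg)$ have the same distribution. Hence
\begin{equation}\label{eq:step}
\PP(M\in\mathcal N,\ Mg\notin\mathcal N)\leq2(c_d-b_d).
\end{equation}

Call an invertible matrix \emph{simple} if it differs from the identity in at most one column. An invertible triangular matrix is a product of $d$ simple matrices. A transposition is a product of three, as shown by the column operations $(u,v)\to(u+v,v)\to(u+v,u)\to(v,u)$. By Gaussian elimination, every invertible matrix is the product of a permutation matrix and two triangular matrices, and hence of at most $5d$ simple matrices.

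Thus every $g\in\Gamma$ can be written as $g_1\cdots g_r$ with $r\leq10d$ and each $g_i$ in some $H_j$. Each $Mg_1\cdots g_i$ is uniform on $\Gamma$, so \eqref{eq:step} and the union bound give
$$\PP(M\in\mathcal N,\ Mg\notin\mathcal N)\leq20d(c_d-b_d).$$
The average of the left-hand side over $g\in\Gamma$ is $c_d(1-c_d)$.
\end{proof}

\begin{prop}\label{prop:o1}
We have $c_d\to0$ as $d\to\infty$, uniformly in $q$.
\end{prop}

\begin{proof}
Fix a row in a random pair of order $d+1$. We distinguish three cases according to the set of free columns.
\begin{itemize}
\item Case 1: the last two columns are free. This has probability at least $1/16$. Conditional on this event, the two pairs obtained by deleting the row and one of these columns have the joint distribution in Definition \ref{def:b}. If either is peelable, then so is the original pair. So the conditional failure probability is at most $b_d$.
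\item Case 2: some column is free, but Case 1 does not hold. By Lemma \ref{lem:forget}(b), the conditional failure probability is at most $c_d$.
\item Case 3: no column is free. This has probability at most $\theta^{d+1}$.
\end{itemize}
Using Lemma \ref{lem:hybrid} and \eqref{eq:basic}, we get
$$c_{d+1}\leq c_d-\frac{c_d-b_d}{16}+\theta^{d+1}\leq\Big(1-\frac{\eta}{320d}\Big)c_d+\theta^{d+1}.$$
Therefore $c_d\leq\prod_{i=m}^{d-1}\big(1-\frac{\eta}{320i}\big)+3\theta^m$ for all $1\leq m\leq d$. Taking $m=\lceil\sqrt d\rceil$ completes the proof.
\end{proof}

\subsection{The exponential bound}

The \emph{sweep} of a pair of order $2d$ is the following process. For $i=1,\dots,d$, delete row $i$ together with the free column of smallest label. If there is no free column, the process stops early.

\begin{df}
Let $a$ be a positive integer with $a^2\leq d$. A set $J\subseteq[2d]$ of size $d$ is \emph{$a$-initial} if $[d-a^2]\subseteq J\subseteq[d+a^2]$ and $|[d]\setminus J|\leq a$.
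\end{df}

There are at most $(a^2+1)^{2a}$ such sets.

\begin{lem}\label{lem:sweep}
With probability $1-O(\theta^{a^2/2})$, the sweep of a random pair of order $2d$ completes all $d$ steps and deletes an $a$-initial set of columns.
\end{lem}

\begin{proof}
By Lemma \ref{lem:forget}(b), the current pair is always uniformly random, conditional on the sets of free columns in the earlier steps. So Lemma \ref{lem:forget}(a) applies at every step. Before step $i$, at least $d+a^2-i+1$ columns of $[d+a^2]$ remain. Hence, with probability at least $1-3\theta^{a^2}$, the sweep is completed and the set $J$ of deleted columns lies in $[d+a^2]$.

Now fix $\ell$. Call a step a \emph{miss at level $m$}, where $m\geq1$, if exactly $m$ columns of $[\ell]$ remain and none of them is free. For there to be at least $g_m$ misses at level $m$, the first $g_m$ steps at that level must all be misses. The probability that this happens for every $m$ is at most $\prod_m\theta^{mg_m}$. Summing over the sequences $(g_m)_{m\geq m_0}$ with sum $u$, we find that the probability of at least $u$ misses at levels $m_0$ and above is at most
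$$\sum_{(g_m)}\prod_{m\geq m_0}\theta^{mg_m}\leq\theta^{um_0/2}\prod_{m\geq1}\frac1{1-\theta^{m/2}}=O(\theta^{um_0/2}).$$
Suppose that the sweep is completed. If $[d-a^2]\not\subseteq J$, then for $\ell=d-a^2$ there were at least $a^2$ misses. If $|[d]\setminus J|>a$, then for $\ell=d$ there were at least $a$ misses at levels $a$ and above. Each of these events has probability $O(\theta^{a^2/2})$.
\end{proof}

\begin{prop}\label{prop:double}
For all positive integers $a,d$ with $a^2\leq d$, we have
$$c_{2d}\leq16(a^2+1)^{4a}c_d^2+O(\theta^{a^2/2}).$$
\end{prop}

\begin{proof}
Take a random pair of order $2d$. Run the sweep on it and, separately, run the sweep with the orders of the rows and the columns reversed. With probability $1-O(\theta^{a^2/2})$, both runs behave as in Lemma \ref{lem:sweep}. The first then leaves the last $d$ rows and a set $J_1$ of columns, and the second leaves the first $d$ rows and a set $J_2$ of columns. There are at most $(a^2+1)^{4a}$ possibilities for $(J_1,J_2)$. If the original pair is not peelable, then each of the two remaining pairs consists of invertible matrices and is not peelable.

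Fix $J_1$ and $J_2$. If all entries of the original matrices were independent and uniform, then these two events would each have probability at most $c_d$. They would also be independent, since they involve disjoint sets of rows. Conditioning on the invertibility of the original matrices multiplies probabilities by at most $16$. A union bound over $(J_1,J_2)$ finishes the proof.
\end{proof}

It remains to solve the recursion.

\begin{proof}[Proof of Theorem \ref{thm:peel}]
Let $h_d=\min(-\ln c_d,\,d/25)$, where $-\ln 0=\infty$. Suppose that $h_d\geq1$, and let $a=\lceil4\sqrt{h_d}\rceil$. Then $a^2\leq25h_d\leq d$ and $\theta^{a^2/2}\leq e^{-2h_d}$. Proposition \ref{prop:double} gives
$$c_{2d}\leq\exp\big(-2h_d+O(\sqrt{h_d}\ln(2h_d))\big).$$
Since also $2d/25\geq2h_d$, there is an absolute constant $H\geq16$ such that
$$h_{2d}\geq2h_d\big(1-\tfrac12h_d^{-1/4}\big)\qquad\text{whenever }h_d\geq H.$$
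By Proposition \ref{prop:o1}, there is an absolute constant $d_0$ with $h_{d_0}\geq H$. Put $d_k=2^kd_0$. By induction, $h_{d_k}\geq(3/2)^kH$, and therefore
$$h_{d_k}\geq2^kH\prod_{i\geq0}\big(1-\tfrac14(3/2)^{-i/4}\big)=\Omega(d_k).$$
For $d_k\leq d<d_{k+1}$, \eqref{eq:basic} gives $c_d\leq c_{d_k}+3\theta^{d_k}$. This proves the theorem for all sufficiently large $d$. Since $c_d\leq1-\eta$ always holds, the remaining values of $d$ are covered by decreasing $\beta$.
\end{proof}

\section{Exchange graphs of random bases}\label{sec:exchange}

\subsection{Preliminaries}\label{sec:prelim}

From now on, $n$ is sufficiently large. We regard $B_1$ and $B_2$ as fixed disjoint sets of $n$ labels, and assign independent uniform vectors $v_e\in\F_q^n$ to the labels $e\in E$. Conditioning on $B_1$ being a split gives a pair of random bases, and multiplies probabilities by at most $16$. So we may estimate all failure probabilities in the unconditioned model. An event is \emph{very likely} if it fails with probability at most $e^{-\Omega(n)}$.

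If there is a split, then the vectors span $\F_q^n$. In that case, let
$$\cC=\{(\lambda(v_e))_{e\in E}:\lambda\text{ is a linear functional on }\F_q^n\}\subseteq\F_q^E.$$
Its orthogonal complement $\cC^\perp$ is the space of linear dependencies among the vectors $v_e$. A set $Z$ is a split if and only if both $\cC$ and $\cC^\perp$ project bijectively onto $\F_q^Z$.

Given a split $Z$ and $x\in Z$, let $\varphi_x\in\cC$ and $\psi_x\in\cC^\perp$ be the vectors which equal $1$ at $x$ and vanish on $Z\setminus\{x\}$. Let $y\notin Z$. Then $y$ can replace $x$ in the basis $Z$ exactly when $\varphi_x(y)\neq0$, and $x$ can replace $y$ in the basis $E\setminus Z$ exactly when $\psi_x(y)\neq0$. Thus
\begin{equation}\label{eq:exchange}
(x,y)\text{ is an exchange at }Z\quad\Longleftrightarrow\quad\varphi_x(y)\psi_x(y)\neq0.
\end{equation}
Conditional on the vectors spanning, $\cC$ is a uniformly random $n$-dimensional subspace of $\F_q^E$. Interchanging $\cC$ and $\cC^\perp$ therefore changes neither the distribution nor the exchange graph.

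\begin{lem}\label{lem:code}
Fix two linearly independent families in $\F_q^E$, of sizes $a,b\leq n$. The probability that the vectors $v_e$ span, the first family lies in $\cC$ and the second lies in $\cC^\perp$ is at most $q^{ab-(a+b)n}$.
\end{lem}

\begin{proof}
A uniformly random $n$-dimensional subspace of an $N$-dimensional space contains $r$ given independent vectors with probability $\prod_{i<r}\frac{q^n-q^i}{q^N-q^i}\leq q^{-r(N-n)}$. So the second family lies in $\cC^\perp$ with probability at most $q^{-bn}$. Given this, $\cC$ is uniform inside a fixed space of dimension $2n-b$, and so it contains the first family with probability at most $q^{-a(n-b)}$.
\end{proof}

We shall combine this lemma with the following bounds on the proportion of pairs and triples in $\F_q$ whose product is zero. They hold for all $q\geq2$:
\begin{equation}\label{eq:zero}
1-(1-1/q)^2\leq q^{-1/3},\qquad 1-(1-1/q)^3\leq q^{-1/6}.
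\end{equation}
For the rest of the paper, let $s=6\lceil3\sqrt n\rceil$.

\begin{lem}[Greedy exchange]\label{lem:greedy}
The following is very likely. For every split $Z$ and all $R\subseteq Z$ and $C\subseteq E\setminus Z$ with $|R|,|C|\geq s$, some pair in $R\times C$ is an exchange at $Z$.
\end{lem}

\begin{proof}
Let $a=s/6$. It suffices to consider $|R|=a$ and $|C|=s$. There are at most $4^{2n}$ choices of $(Z,R,C)$; fix one. The $2a$ vectors $\varphi_x,\psi_x$ with $x\in R$ are prescribed on $Z$. By \eqref{eq:exchange} and \eqref{eq:zero}, at most $q^{2an-as/3}$ choices of their other entries give no exchange in $R\times C$. By Lemma \ref{lem:code}, each choice occurs with probability at most $q^{a^2-2an}$. The total failure probability is thus at most $4^{2n}q^{-a^2}\leq2^{-5n}$.
\end{proof}

\begin{df}[Blocked and safe pairs]
A pair $(S,T)$ of $n$-element subsets of $E$ is \emph{blocked} if $S$ and $T$ are splits with no direct path between them. A pair $(Z,Z')$ of $n$-element subsets of $E$ is \emph{safe} if there is no blocked pair $(S,T)$ with $\rho(S,Z)<s$ and $\rho(T,Z')<s$.
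\end{df}

Note that the sets in a safe pair need not be splits.

\begin{lem}\label{lem:route}
Suppose that the conclusion of Lemma \ref{lem:greedy} holds and that $(Z,Z')$ is safe. Then any two splits $S,T$ are joined by a path of length at most $\rho(S,Z)+\rho(Z,Z')+\rho(Z',T)$.
\end{lem}

\begin{proof}
Starting from $S$, make exchanges which decrease the value of $\rho(\cdot,Z)$ for as long as possible. After $\rho(S,Z)-\rho(S',Z)$ steps we reach a split $S'$ with $\rho(S',Z)<s$. In the same way, move from $T$ to a split $T'$ with $\rho(T',Z')<s$. As $(Z,Z')$ is safe, $S'$ and $T'$ are joined by a path of length $\rho(S',T')\leq\rho(S',Z)+\rho(Z,Z')+\rho(Z',T')$. Adding the three lengths gives the result.
\end{proof}

\textbf{Proof strategy.} A safe pair absorbs the $O(\sqrt n)$ elements on which greedy exchanges get stuck. There are only $e^{o(n)}$ possibilities for these elements, which the exponential bound in Theorem \ref{thm:peel} allows us to ignore. For Theorem \ref{thm:diameter}, we need a safe pair in a suitable position for every $S$ and $T$. We shall prescribe $Z$ and $Z'$ on a small part of $E$, and try many ways of completing them on the rest. These attempts turn out to be essentially independent. The chance that they all fail is then small enough for a union bound over the prescribed part.

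\subsection{Blocked pairs}\label{sec:blocked}

\begin{lem}\label{lem:blocked}
Let $(S_1,T_1),\dots,(S_K,T_K)$ be pairs of $n$-element subsets of $E$ with $\rho(S_t,T_t)\geq d$ for all $t$, and let $D=\bigcup_t(S_t\sd T_t)$. Suppose that $K|D|\leq n/20$, and that any two of the $2K$ sets
$$F_{2t-1}=S_t\setminus D,\qquad F_{2t}=E\setminus(S_t\cup D)\qquad(t\in[K])$$
share at most $3n/4$ elements. Then
$$\PP(\text{all $K$ pairs are blocked})\leq e^{-\beta Kd}+4^K2^{-n/8}.$$
\end{lem}

\begin{proof}
Let $V=\F_q^n$, and let $U_i$ be the span of the vectors labelled by $F_i$.

\textit{Claim.} With probability at least $1-4^K2^{-n/8}$, the natural map $V\to\prod_{i=1}^{2K}V/U_i$ is surjective.

\textit{Proof of Claim.} If it is not, then the annihilators of the spaces $U_i$ are linearly dependent. Passing to a minimal dependency and rescaling, we find a set $I\subseteq[2K]$ of some size $r+1\geq2$ and functionals $\lambda_i$, $i\in I$, with the following properties. Their sum is zero, any $r$ of them are independent, and $\lambda_i$ vanishes on $U_i$.

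For a given $I$, at most $q^{rn}$ tuples of functionals have the first two properties. Fix one. If $e$ lies in exactly $m$ of the sets $F_i$ with $i\in I$, then the third property imposes $\min(m,r)$ independent linear conditions on $v_e$. The total number of conditions is
$$\sum_{i\in I}|F_i|-\Big|\bigcap_{i\in I}F_i\Big|\geq(r+1)(n-|D|)-\frac{3n}4\geq rn+\frac n4-2K|D|\geq rn+\frac n8.$$
The claim follows from a union bound over the tuples and the at most $4^K$ sets $I$. $\Box$

Condition on the vectors $v_e$ with $e\notin D$, and assume that the map is surjective. The images of the vectors $v_e$, $e\in D$, in the $2K$ quotients are then uniform and mutually independent. Every set on a direct path from $S_t$ to $T_t$ agrees with $S_t$ outside $D$. So the event that $(S_t,T_t)$ is blocked depends only on the images in $V/U_{2t-1}$ and $V/U_{2t}$. Hence these $K$ events are independent, and it suffices to bound the probability of each by $e^{-\beta d}$.

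Fix $t$, and put $R=S_t\setminus T_t$, $C=T_t\setminus S_t$ and $m=|R|\geq d$. Condition further on the images of $D\setminus(R\cup C)$. Let $V_1$ be the quotient of $V$ by the span of $S_t\cap T_t$, and let $V_2$ be the quotient by the span of $E\setminus(S_t\cup T_t)$. If $S_t$ and $T_t$ are to be splits, both spaces must have dimension $m$. Assuming this, $S_t$ and $T_t$ are splits exactly when each of $R$ and $C$ gives a basis of both $V_1$ and $V_2$. Condition on this too.

For $x\in R$ and $y\in C$, let $P_{xy}$ be the coefficient of $x$ when $y$ is expressed in the basis $R$ of $V_1$. Let $Q_{xy}$ be the coefficient of $y$ when $x$ is expressed in the basis $C$ of $V_2$. The images in $V_1$ are independent of those in $V_2$, so $(P,Q)$ is a random pair of order $m$. For $I\subseteq R$ and $J\subseteq C$ of equal size, $(S_t\setminus I)\cup J$ is a basis if and only if $P[I,J]$ is invertible. Its complement is a basis if and only if $Q[I,J]$ is invertible. Thus a peeling of $(P,Q)$, read backwards, is a direct path from $S_t$ to $T_t$. By Theorem \ref{thm:peel}, the pair is blocked with probability at most $e^{-\beta m}\leq e^{-\beta d}$.
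\end{proof}

\subsection{The diameter}\label{sec:diameter}

Let $\gamma=\beta/300$.

\begin{proof}[Proof of Theorem \ref{thm:diameter}]
Let $K$ be a large absolute constant, to be chosen below, and let $d=\lfloor n/(100K)\rfloor$. A \emph{frame} is a triple $(\Pi,A,A')$, where $\Pi\subseteq E$ has size $4d$, the sets $A,A'\subseteq\Pi$ have size $2d$, and $|A\setminus A'|\geq d$.

For each $\Pi$, fix in advance $K$ partitions of $E\setminus\Pi$ into two equal halves, such that halves from different partitions share at most $2n/3$ elements. Independent random partitions have this property with probability $1-o(1)$, so this is possible.

\textit{Claim.} The following is very likely. For every frame $(\Pi,A,A')$, and every choice of one half $W_t$ from each of the $K$ partitions of $E\setminus\Pi$, at least one of the pairs $(W_t\cup A,W_t\cup A')$ is safe.

\textit{Proof of Claim.} Fix the frame and the halves. If none of the pairs is safe, then there are blocked pairs $(S_t,T_t)$ with $\rho(S_t,W_t\cup A)<s$ and $\rho(T_t,W_t\cup A')<s$ for all $t$. There are $n^{O(Ks)}=e^{o(n)}$ choices of sets satisfying these inequalities.

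For each choice, we have $\rho(S_t,T_t)\geq d-2s\geq d/2$. In the notation of Lemma \ref{lem:blocked}, we also have $|D|\leq4d+4Ks\leq5d$, so $K|D|\leq n/20$. Finally, any two of the sets $F_i$ share at most $2n/3+4d+2s\leq3n/4$ elements. By that lemma, the probability that none of the pairs is safe is at most
$$e^{o(n)}\big(e^{-\beta Kd/2}+4^K2^{-n/8}\big)\leq e^{-\gamma n}.$$
The number of ways to choose the frame and the halves is at most
$$2^K\binom{2n}{4d}2^{8d}=\exp\Big(O\Big(\frac{n\ln K}K\Big)\Big).$$
Since $\gamma$ does not depend on $K$, we can choose $K$ so that this is at most $e^{\gamma n/2}$. $\Box$

Assume that the conclusions of the claim and of Lemma \ref{lem:greedy} hold, and let $S,T$ be any two splits. We first choose a frame such that
\begin{equation}\label{eq:inside}
|(S\cap\Pi)\sd A|+|A\sd A'|+|A'\sd(T\cap\Pi)|=4d.
\end{equation}
\begin{itemize}
\item Case 1: $\rho(S,T)\geq2d$. Take $A\subseteq S\setminus T$ and $A'\subseteq T\setminus S$ of size $2d$, and let $\Pi=A\cup A'$. The three terms are $0$, $4d$ and $0$.
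\item Case 2: $\rho(S,T)<2d$. Let $\Pi$ consist of $2d$ elements of $S\cap T$ and $2d$ elements of $E\setminus(S\cup T)$. Take $A=S\cap\Pi$, and any $A'$ with $|A\setminus A'|=d$. The three terms are $0$, $2d$ and $2d$.
\end{itemize}
Now consider one of the $K$ partitions of $E\setminus\Pi$. The values of $|(S\setminus\Pi)\sd W|+|W\sd(T\setminus\Pi)|$ for its two halves $W$ add up to $2(2n-4d)$. So from the $t$th partition we can choose a half $W_t$ with
\begin{equation}\label{eq:outside}
|(S\setminus\Pi)\sd W_t|+|W_t\sd(T\setminus\Pi)|\leq2n-4d.
\end{equation}
By the claim, $(Z,Z')=(W_t\cup A,W_t\cup A')$ is safe for some $t$. Adding \eqref{eq:inside} and \eqref{eq:outside} and dividing by two gives $\rho(S,Z)+\rho(Z,Z')+\rho(Z',T)\leq n$. By Lemma \ref{lem:route}, $S$ and $T$ are joined by a path of length at most $n$. On the other hand, every path from $B_1$ to $B_2$ has length at least $n$.
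\end{proof}

\subsection{Serial exchanges}\label{sec:serial}

In this subsection we prove Theorem \ref{thm:serial}. Sets containing almost all of $B_1$ can be handled with the tools above.

\begin{lem}\label{lem:large}
There is an absolute constant $\varepsilon>0$ for which the following is very likely. If $B_1$ is a split, then every $X\subseteq B_1$ with $|X|>(1-\varepsilon)n$ is serially exchangeable.
\end{lem}

\begin{proof}
Choose $\varepsilon<1/2$ so that at most $e^{\gamma n/2}$ sets $T$ of size $n$ satisfy $\rho(B_1,T)>(1-\varepsilon)n$. Let $d=\lfloor n/100\rfloor$. For each such $T$, fix an $n$-element set $Z_T$ with $\rho(B_1,Z_T)=d$ and $\rho(Z_T,T)=\rho(B_1,T)-d$.

There are $e^{o(n)}$ pairs which could witness that $(B_1,Z_T)$ is not safe. Each of them has $\rho$-distance at least $d/2$, and symmetric difference of size at most $2d+4s\leq n/20$. By Lemma \ref{lem:blocked} with $K=1$, the pair $(B_1,Z_T)$ is safe with probability at least $1-e^{-\gamma n}$. Hence it is very likely that all these pairs are safe and that the conclusion of Lemma \ref{lem:greedy} holds.

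Given $X$, Greene's theorem provides a split $T=(B_1\setminus X)\cup Y$ with $Y\subseteq B_2$. Lemma \ref{lem:route}, applied with the safe pair $(B_1,Z_T)$, gives a direct path from $B_1$ to $T$.
\end{proof}

For smaller sets $X$, we shall run the greedy algorithm several times. Each failure produces an obstruction, consisting of a vector in $\cC$ and a vector in $\cC^\perp$. The next lemma lets us destroy an obstruction at the start of the following run. The lemma after it shows that there are few independent obstructions. From now on, let $K=\lceil9/\varepsilon\rceil$.

\begin{lem}\label{lem:hit}
The following is very likely. Suppose that $B_1$ and $Z$ are splits with $\rho(B_1,Z)\leq2K$, and that $\chi\in\cC\cup\cC^\perp$ is non-zero and vanishes on $Z\cap B_2$. Then there is an exchange $(x,y)$ at $Z$ with $y\in B_2$ and $\chi(x)\chi(y)\neq0$.
\end{lem}

\begin{proof}
We begin with vectors that are sparse on one side of a split.

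\textit{Claim.} The following is very likely. Let $W$ be a split with $\rho(W,B_1)\leq2K$ or $\rho(W,B_2)\leq2K$. Let $\chi\in\cC\cup\cC^\perp$ have at most $2s$ non-zero entries on $W$, and let $x\in W$ satisfy $\chi(x)\neq0$. Then there are more than $2K$ exchanges $(x,y)$ at $W$ with $\chi(y)\neq0$.

\textit{Proof of Claim.} By symmetry, it suffices to treat $\chi\in\cC$. If the statement fails, then $\chi(y)\varphi_x(y)\psi_x(y)=0$ for all $y\in E\setminus W$ outside some set of size $2K$. There are $q^{o(n)}$ ways to choose this set, $W$, $x$ and the restriction of $\chi$ to $W$. Fix them.

Suppose first that $\chi$ has at least two non-zero entries on $W$, so that $\chi$ and $\varphi_x$ are independent. By \eqref{eq:zero}, there are at most $q^{3n-(n-2K)/6}$ choices of the remaining entries of $\chi,\varphi_x,\psi_x$. By Lemma \ref{lem:code}, each occurs with probability at most $q^{2-3n}$. Otherwise, $\chi$ is a non-zero multiple of $\varphi_x$. There are then at most $q^{2n-(n-2K)/3}$ choices, each occurring with probability at most $q^{1-2n}$. The total failure probability is at most $q^{-n/6+o(n)}$. $\Box$

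Assume that the conclusions of the claim and of Lemma \ref{lem:greedy} hold. Note that $E\setminus Z$ has at most $2K$ elements outside $B_2$. Note also that $\chi$ does not vanish identically on any split.
\begin{itemize}
\item Case 1: $\chi$ has more than $2s$ non-zero entries on each of $Z$ and $E\setminus Z$. Apply Lemma \ref{lem:greedy} to the supports of $\chi$ in $Z$ and in $B_2\setminus Z$.
\item Case 2: $\chi$ has at most $2s$ non-zero entries on $Z$. Choose $x\in Z$ with $\chi(x)\neq0$, and apply the claim with $W=Z$. One of the resulting elements $y$ lies in $B_2$.
\item Case 3: $\chi$ has at most $2s$ non-zero entries on $E\setminus Z$. Choose $y\in B_2$ with $\chi(y)\neq0$. By assumption, $y\notin Z$. The claim with $W=E\setminus Z$ gives an exchange $(y,x)$ at $E\setminus Z$ with $\chi(x)\neq0$. Then $(x,y)$ is an exchange at $Z$. \qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{lem:few}
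It is very likely that there is no set $F\subseteq E$ with $|F|\geq n-2Ks$ and $|B_2\setminus F|\geq\varepsilon n$ for which the following holds. There are linearly independent $\varphi^{(1)},\dots,\varphi^{(K)}\in\cC$ and linearly independent $\psi^{(1)},\dots,\psi^{(K)}\in\cC^\perp$, all vanishing on $F$, such that $\varphi^{(t)}(y)\psi^{(t)}(y)=0$ for all $t\in[K]$ and $y\in B_2$.
\end{lem}

\begin{proof}
For each $F$, \eqref{eq:zero} shows that there are at most $q^{2K(n+2Ks)-K\varepsilon n/3}$ choices of the $2K$ vectors. By Lemma \ref{lem:code}, each occurs with probability at most $q^{K^2-2Kn}$. Since $K\varepsilon\geq9$, the total probability is at most $4^nq^{-3n+o(n)}\leq2^{-n+o(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:serial}]
Assume that $B_1$ is a split and that the conclusions of Lemmas \ref{lem:greedy}, \ref{lem:large}, \ref{lem:hit} and \ref{lem:few} hold. Suppose that some $X\subseteq B_1$ is not serially exchangeable. Then $|X|\leq(1-\varepsilon)n$. Fix a set $Y_0\subseteq B_2$ of size $|X|$.

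Call an exchange $(x,y)$ \emph{forward} if $x\in X$ and $y\in B_2$. Any sequence of forward exchanges starting at $B_1$ is a direct path, so no such sequence removes all of $X$. We carry out $K$ rounds. We maintain a split $Z$, initially $B_1$, which at the start of round $t$ has been obtained from $B_1$ by at most $2(t-1)$ forward exchanges. Round $t$ has two stages.
\begin{itemize}
\item Stage 1: find an obstruction. Starting from $Z$, make forward exchanges with $y\in Y_0$ for as long as possible, reaching a split $Z'$. By Lemma \ref{lem:greedy}, we have $|X\cap Z'|<s$ or $|Y_0\setminus Z'|<s$. Since $|Y_0\setminus Z'|\leq|X\cap Z'|+2K$, in either case $|Y_0\setminus Z'|\leq2s$. Continue with arbitrary forward exchanges until none is available, and call the resulting split $Z_t$.

There is some $x\in X\cap Z_t$. Let $\varphi^{(t)}$ and $\psi^{(t)}$ be the vectors $\varphi_x$ and $\psi_x$ for the split $Z_t$. They are non-zero, and they vanish on $B_1\setminus X$ and on $Z_t\cap B_2\supseteq Z\cap B_2$. As there is no forward exchange at $Z_t$, \eqref{eq:exchange} shows that $\varphi^{(t)}(y)\psi^{(t)}(y)=0$ for all $y\in B_2$.

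\item Stage 2: update $Z$. Return to $Z$ and apply Lemma \ref{lem:hit} with $\chi=\varphi^{(t)}$. In the resulting exchange $(x,y)$ we have $x\in X$, because $\chi$ vanishes on $Z\setminus X$. So this exchange is forward, and we apply it to $Z$. If $\psi^{(t)}$ still vanishes on $Z\cap B_2$, do the same with $\chi=\psi^{(t)}$. Now neither $\varphi^{(t)}$ nor $\psi^{(t)}$ vanishes identically on $Z\cap B_2$.
\end{itemize}
All vectors found after round $t$ vanish on the set $Z\cap B_2$ obtained at the end of that round. Hence $\varphi^{(t)}$ is not in the span of $\varphi^{(t+1)},\dots,\varphi^{(K)}$, and the same holds for the vectors $\psi^{(t)}$. So both families are linearly independent. They all vanish on
$$F=(B_1\setminus X)\cup(Y_0\cap Z_1\cap\dots\cap Z_K).$$
We have $|F|\geq n-2Ks$ and $|B_2\setminus F|\geq n-|X|\geq\varepsilon n$. This contradicts Lemma \ref{lem:few}.
\end{proof}

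Finally, we show that a single exception forces the failure probability to be exponential.

\begin{proof}[Proof of Proposition \ref{prop:tight}]
Suppose that the property in question fails for some pair of bases of $\F_q^k$, and let $A_0$ be the matrix expressing the second basis in terms of the first. For random bases of $\F_q^n$, the corresponding matrix is uniform on $\GL_n$. For $n>k$, it is block diagonal with first block $A_0$ with probability $|\GL_{n-k}|/|\GL_n|\geq q^{-2kn}/4$.

In that case the matroid is a direct sum, and its exchange graph is the Cartesian product of the exchange graphs of the summands. A set which is not serially exchangeable in the first summand is not serially exchangeable in the sum. Likewise, the second factor has diameter at least $n-k$, so if the first factor is disconnected or has diameter greater than $k$, then the product is disconnected or has diameter greater than $n$. Thus the failure probability is at least $q^{-2kn}/4$. The upper bound is given by Theorem \ref{thm:diameter} or Theorem \ref{thm:serial}.
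\end{proof}

\section{Concluding remarks}

Lemma \ref{lem:forget} depends on the bases being exactly uniform. Sauermann's result \cite{sauermann} on Rota's basis conjecture also covers bases whose entries are drawn from a given finite subset of a field. It would be interesting to prove Theorems \ref{thm:diameter} and \ref{thm:serial} in that setting.

Another natural problem is to order $m$ random vectors of $\F_q^n$ cyclically so that any $n$ consecutive vectors form a basis. This is the random case of a problem of Kajitani, Ueno and Miyano \cite{kum}. Theorem \ref{thm:diameter} provides such an ordering for the union of two random bases, but we have not treated other values of $m$.

\begin{thebibliography}{99}

\bibitem{bms}
K.~B\'erczi, B.~M\'atrav\"olgyi, and T.~Schwarcz.
\newblock Reconfiguration of basis pairs in regular matroids.
\newblock In {\em Proceedings of the 56th Annual ACM Symposium on Theory of Computing}, 2024.

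\bibitem{bs}
K.~B\'erczi and T.~Schwarcz.
\newblock Exchange distance of basis pairs in split matroids.
\newblock {\em SIAM Journal on Discrete Mathematics}, 38:132--147, 2024.

\bibitem{bonin}
J.~E. Bonin.
\newblock Basis-exchange properties of sparse paving matroids.
\newblock {\em Advances in Applied Mathematics}, 50:6--15, 2013.

\bibitem{cm}
R.~Cordovil and M.~L. Moreira.
\newblock Bases-cobases graphs and polytopes of matroids.
\newblock {\em Combinatorica}, 13:157--165, 1993.

\bibitem{frs}
M.~Farber, B.~Richter, and H.~Shank.
\newblock Edge-disjoint spanning trees: a connectedness theorem.
\newblock {\em Journal of Graph Theory}, 9:319--324, 1985.

\bibitem{gabow}
H.~Gabow.
\newblock Decomposing symmetric exchanges in matroid bases.
\newblock {\em Mathematical Programming}, 10:271--276, 1976.

\bibitem{greene}
C.~Greene.
\newblock A multiple exchange property for bases.
\newblock {\em Proceedings of the American Mathematical Society}, 39:45--50, 1973.

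\bibitem{jy}
O.~Janzer and F.~Yip.
\newblock The probability that a random graph is even-decomposable.
\newblock {\em arXiv preprint}, 2024.

\bibitem{kum}
Y.~Kajitani, S.~Ueno, and H.~Miyano.
\newblock Ordering of the elements of a matroid such that its consecutive $w$ elements are independent.
\newblock {\em Discrete Mathematics}, 72:187--194, 1988.

\bibitem{kotlar}
D.~Kotlar.
\newblock On circuits and serial symmetric basis-exchange in matroids.
\newblock {\em SIAM Journal on Discrete Mathematics}, 27:1274--1286, 2013.

\bibitem{kz}
D.~Kotlar and R.~Ziv.
\newblock On serial symmetric exchanges of matroid bases.
\newblock {\em Journal of Graph Theory}, 73:296--304, 2013.

\bibitem{larson}
M.~Larson.
\newblock Counterexamples to two conjectures about matroids.
\newblock Preprint, 2026.

\bibitem{mcguinness}
S.~McGuinness.
\newblock Serial exchanges in random bases.
\newblock {\em arXiv preprint arXiv:2305.01085}, 2023.

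\bibitem{sauermann}
L.~Sauermann.
\newblock Rota's basis conjecture holds for random bases of vector spaces.
\newblock {\em arXiv preprint arXiv:2203.17121}, 2022.

\bibitem{white}
N.~L. White.
\newblock A unique exchange property for bases.
\newblock {\em Linear Algebra and its Applications}, 31:81--91, 1980.

\bibitem{wiedemann}
D.~Wiedemann.
\newblock Cyclic base orders of matroids.
\newblock Manuscript, 1984.

\end{thebibliography}

\end{document}
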